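\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{note}{Note}
\newtheorem*{remark}{Remark}
\newtheorem*{qnA}{Question A}
\newtheorem*{qnB}{Question B}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Sph{\mathcal S}
\def\d{{\rm d}}
\def\w{\wedge}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\U{U}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\vol{vol}

\begin{document}

\title{Associative Orbits in the 7-Sphere via the Moment Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
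\noindent We give a short proof of Lotay's classification of the associative 3-folds in $\Sph^7$ which are orbits of 3-dimensional subgroups of $\Spin(7)$ and lie in no totally geodesic $\Sph^6$. These orbits are critical sets of a quartic polynomial. In the main case the quartic is, up to constants and a rotation, the squared length of the moment map on binary cubics, so the classification comes down to finding the eigenvectors of a diagonal matrix and the zeros of the moment map. The proof also shows that the three isometry classes split into four classes under $\Spin(7)$.
\end{abstract}

\section{Introduction}

The Cayley 4-form on $\R^8$, whose stabilizer is $\Spin(7)$, induces a $\GG_2$ structure on the round sphere $\Sph^7$. The 3-folds on which the $\GG_2$ form restricts to the volume form are called \emph{associative}. They are the links of Cayley cones, in the sense of Harvey and Lawson \cite{HL}.

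Complex and special Lagrangian cones in $\C^4$ supply many examples, as do Lagrangian submanifolds of $\Sph^6$. The first explicit example of a different kind was found by Lotay \cite{Lotay} as a group orbit.

\subsection{Motivation and summary}

Two questions guide this article.

\begin{qnA}
Can the associative group orbits in $\Sph^7$ be found without solving the Cayley equations in coordinates?
\end{qnA}

We show that they can, and so reprove the following result \cite[Theorem 1.1]{Lotay}. Here a rigid motion is an isometry of $\Sph^7$.

\begin{thm}\label{main}
Suppose that a connected associative 3-fold $A\subseteq\Sph^7$ is an orbit of a closed 3-dimensional subgroup of\/ $\Spin(7)$, and is contained in no totally geodesic $\Sph^6$. Then a rigid motion takes $A$ to one of
\begin{itemize}
\item[\emph{(a)}] $A_1\cong\U(1)^3$ of Example \ref{torusex},
\item[\emph{(b)}] $A_2\cong\SU(2)/\Z_3$ of Example \ref{su2ex},
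\item[\emph{(c)}] $A_3\cong\SU(2)$ of Example \ref{su2ex}.
\end{itemize}
\end{thm}

\begin{note}
The orbits inside $\Sph^6$ were classified by Mashimo \cite{Mashimo}. The results of \cite{Lotay} on Chen's equality and isometric deformations are separate from Theorem \ref{main}, and we do not consider them.
\end{note}

The hard case is the irreducible action of $\SU(2)$ on $\R^8$. In \cite[\S5.3]{Lotay} it is treated by diagonalizing the metric on the orbit with two lemmas from \cite{Mashimo}, expanding the Cayley condition into seven real quartic equations, and solving these according to which eigenvalues of the metric coincide. We replace these steps by a single identity. The associative orbits are critical orbits of a quartic $\nu$, and after a rotation of $\R^8$
\[
\nu=2|m|^2-9\qquad\text{on }\Sph^7,
\]
where $m$ is the moment map on binary cubics. The critical values of $|m|^2$ are $0$ and the squares $1,9$ of the weights, and the examples can be read off from them.

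Several ingredients are known. For torus actions, the critical point criterion is due to Russo and Swann \cite[Proposition 1.1]{RS}, who use the multi-moment maps of Madsen and Swann \cite{MS}. Our \S\ref{torus} is essentially their calculation on $\Sph^7$, and the torus goes back to \cite{HL}. Aslan \cite{Aslan} uses similar functions to find special Lagrangian $\SU(2)$-orbits in the nearly K\"ahler $\C\mathbb P^3$. The quaternionic formula for the Cayley form is from Bryant and Harvey \cite{BH}, and the analysis of $|m|^2$ is an elementary instance of the theory of Kirwan \cite{Kirwan} and Ness \cite{Ness}. Orbits of weight vectors also appear in Kawai's classification for the squashed 7-sphere \cite{KawaiSq}. What we add is the identity above and its use in the classification.

\begin{qnB}
Does the list change if only motions in $\Spin(7)$ are allowed?
\end{qnB}

It gains one entry.

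\begin{thm}\label{refined}
Under the hypotheses of Theorem \ref{main}, $A$ is $\Spin(7)$-congruent to exactly one of $A_1$, $A_2$, $A_2'$, $A_3$, where $A_2'$ is given in Example \ref{su2ex}. All four satisfy the hypotheses, and $A_2'$ is the image of $A_2$ under an element of\/ $\SO(8)$.
\end{thm}

\begin{remark}
The three-term list is quoted as a classification up to $\Spin(7)$ in \cite[Proposition 6.1]{KawaiDef} and \cite[\S5.1.1]{BM}. In that form it needs the extra entry $A_2'$. This orbit is not seen in \cite[\S5.3]{Lotay} because the calibration condition is imposed there for only one of the two orientations of an orbit. Cayley cones over orbits are also the subject of Mashimo's lecture notes \cite{MashimoNotes}, whose conclusions we have not been able to compare with ours.
\end{remark}

\section{The $\GG_2$ structure on $\Sph^7$}

Identify $\R^8$ with $\C^4$, with complex basis $e_1,\dots,e_4$ and real inner product $\langle\,,\rangle$. Let $I$ be multiplication by $i$. For any orthogonal complex structure $L$ write $\omega_L(u,v)=\langle Lu,v\rangle$.

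\begin{dfn}
Put $\Omega=\d z_1\w\d z_2\w\d z_3\w\d z_4$. The \emph{Cayley form} is
\begin{equation}\label{Phi}
\Phi=\tfrac12\omega_I^2+\Re\Omega,
\end{equation}
and $\Spin(7)\subseteq\SO(8)$ is its stabilizer. The $\GG_2$ structure on $\Sph^7$ is $\varphi_x=\Phi(x,\cdot,\cdot,\cdot)$. A 3-fold $A\subseteq\Sph^7$ is \emph{associative} if $\varphi|_A=\vol_A$ for an orientation of $A$, which is then unique.
\end{dfn}

We use two standard facts about this structure; see \cite[\S IV.1]{HL} and \cite{Harvey}.
\begin{itemize}
\item[(F1)] The triple cross product, defined by $\langle y,P(u,v,w)\rangle=\Phi(y,u,v,w)$, satisfies $|P(u,v,w)|=|u\w v\w w|$.
\item[(F2)] $\Spin(7)$ acts on $\R^7$ as the double cover of $\SO(7)$. The stabilizer of a suitable unit vector is $\SU(4)$, under which $\R^7\otimes\C\cong\C\oplus\Lambda^2\C^4$. The diagonal subgroup $T\subseteq\SU(4)$ is a maximal torus of $\Spin(7)$.
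\end{itemize}

\section{Associative orbits}

Let $G\subseteq\Spin(7)$ be a closed connected subgroup of dimension 3. It is a torus or a quotient of $\SU(2)$, so its Lie algebra has a basis $U_1,U_2,U_3$ with $[U_1,U_2]=\varepsilon U_3$ and cyclically, where $\varepsilon\in\{0,2\}$.

\begin{dfn}
For $x\in\R^8$ put $X_j=U_jx$, and define the $G$-invariant quartic
\[
\nu(x)=\Phi(x,X_1,X_2,X_3).
\]
\end{dfn}

\begin{prop}\label{crit}
Let $x\in\Sph^7$.
\begin{itemize}
\item[\emph{(a)}] The orbit $Gx$ is an associative 3-fold if and only if $x$ is a critical point of $\nu|_{\Sph^7}$ and $\nu(x)\neq0$.
\item[\emph{(b)}] In that case $Gx$ is orthogonal to every vector fixed by $G$.
\end{itemize}
\end{prop}

\begin{proof}
Write $P=P(X_1,X_2,X_3)$. Differentiating $\nu$ in a direction $v\in\R^8$ gives
\begin{equation}\label{dnu}
\d\nu_x(v)=\langle v,P\rangle+\sum_{\rm cyclic}\Phi(x,U_1v,X_2,X_3).
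\end{equation}
The invariance of $\Phi$ under $U_1$, applied to $(x,v,X_2,X_3)$, says that
\[
\Phi(x,U_1v,X_2,X_3)=\langle v,P\rangle-\Phi(x,v,U_1U_2x,X_3)+\Phi(x,v,U_1U_3x,X_2).
\]
In the cyclic sum the last two terms add up to $-\sum_{\rm cyclic}\Phi(x,v,[U_1,U_2]x,X_3)$, which vanishes because $[U_1,U_2]x=\varepsilon X_3$. Hence $\nabla\nu=4P$.

By homogeneity of the orbit, $Gx$ is an associative 3-fold exactly when $|\nu(x)|=|X_1\w X_2\w X_3|\neq0$. By (F1) this reads $|\langle x,P\rangle|=|P|\neq0$, which means that $P$ is a non-zero multiple of $x$. This proves (a).

If $G$ fixes $v$, then \eqref{dnu} becomes $4\langle v,P\rangle=\langle v,P\rangle$, so $v$ is orthogonal to $P$. As $P$ is a non-zero multiple of $x$, (b) follows.
\end{proof}

\section{Homogeneous examples}

We first show that only two groups matter. One is the torus $T$. To define the other, identify $z\in\C^4$ with the binary cubic
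\[
z_1s^3+\sqrt3z_2s^2t+\sqrt3z_3st^2+z_4t^3.
\]
Linear substitution in $(s,t)$ gives the irreducible representation $S^3\C^2$ of $\SU(2)$, with image $H\subseteq\SU(4)$. Let $E$ be the $4\times4$ matrix with superdiagonal $(\sqrt3,2,\sqrt3)$ and zeros elsewhere. As in \cite{Lotay}, the Lie algebra of $H$ has the basis
\begin{equation}\label{basis}
U_1=E-E^{\rm T},\qquad U_2=i(E+E^{\rm T}),\qquad U_3=i\diag(3,1,-1,-3),
\end{equation}
for which $\varepsilon=2$. The adjoint action of $H$ gives all rotations of this basis.

\begin{prop}\label{groups}
Let $G\subseteq\Spin(7)$ be closed, connected and 3-dimensional. If $G$ has an associative orbit spanning $\R^8$, then $G$ is conjugate in $\Spin(7)$ to $T$ or $H$.
\end{prop}

\begin{proof}
If $G$ is a torus then it is maximal, hence conjugate to $T$. Otherwise $\R^8$ is a representation of $\SU(2)$, and it has no fixed vector by Proposition \ref{crit}(b). The non-trivial real irreducible representations of dimension at most 8 have dimensions $3,4,5,7,8$, one of each. So $\R^8$ splits as $3+5$ or $4+4$, or is irreducible.

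In the first case, $P$ applied to an orthonormal basis of the 3-dimensional summand is a fixed unit vector, a contradiction. In the second, $\SU(2)$ acts on $\mathbb H^2$ as left multiplication by unit quaternions. The orbit of $x$ then lies in the 4-plane $\mathbb Hx$, again a contradiction.

Thus $\R^8$ is the real representation underlying $S^3\C^2$. By (F2), the image of $\diag(i,-i)\in\mathfrak{su}(2)$ is conjugate under $\Spin(7)$ to $i\diag(a_1,\dots,a_4)$ with $\sum a_j=0$. The $|a_j|$ are $3,3,1,1$, so the $a_j$ are $3,1,-1,-3$. The weights of $\R^7\otimes\C$ are $0$ and the sums $a_j+a_k$ for $j<k$, namely $0,0,0,\pm2,\pm4$. Weight $0$ occurs more often than weight $2$, so $G$ fixes a unit vector in $\R^7$. By (F2) we may therefore conjugate $G$ into $\SU(4)$. It acts irreducibly on $\C^4$, so a unitary matrix conjugates it to $H$, and this matrix can be scaled to have determinant 1.
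\end{proof}

\subsection{$\U(1)^3$ orbits}\label{torus}

\begin{ex}\label{torusex}
Let
\[
A_1=\{z\in\C^4:\ |z_1|=\dots=|z_4|=\tfrac12,\ z_1z_2z_3z_4=\tfrac i{16}\}.
\]
This is a free orbit of $T\cong\U(1)^3$. It spans $\R^8$, since the characters $z_j,\bar z_j$ of $T$ are all distinct.
\end{ex}

\begin{prop}\label{torusprop}
There are exactly two associative $T$-orbits. One is $A_1$, and the other is its image under an element of\/ $\SU(4)$.
\end{prop}

\begin{proof}
Take $X_j=iz_je_j-iz_4e_4$ for $j=1,2,3$, and put $p=z_1z_2z_3z_4$. Then $\omega_I(X_j,X_k)=0$ and $\Omega(z,X_1,X_2,X_3)=4ip$, so $\nu=-4\Im p$. The Lagrange equations at a point with $p\ne0$ say that $ip=\lambda|z_j|^2$ for some real $\lambda$ and all $j$. Their solutions on $\Sph^7$ are given by $|z_j|=\frac12$ and $p=\pm\frac i{16}$. These are two $T$-orbits, exchanged by $z\mapsto(z_2,-z_1,z_3,z_4)$. Now apply Proposition \ref{crit}(a).
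\end{proof}

\subsection{$\SU(2)$ orbits}

Define
\[
Kz=(-\bar z_4,\bar z_3,-\bar z_2,\bar z_1),\qquad J=KI,\qquad q=\tfrac1{\sqrt2}(I+K).
\]
Then $K$ is an orthogonal complex structure anticommuting with $I$. It commutes with $U_1$ and $U_3$ by inspection, and hence with $H$. It follows that $J$ and $q$ are also orthogonal complex structures commuting with $H$. In particular $q\in\SO(8)$, and we note that $qI=Kq$.

The complex 2-form
\[
\sigma=\omega_K-i\omega_J=\d z_1\w\d z_4-\d z_2\w\d z_3
\]
satisfies $\frac12\sigma^2=-\Omega$, so \eqref{Phi} takes the form found in \cite{BH}:
\begin{equation}\label{quat}
\Phi=\tfrac12(\omega_I^2+\omega_J^2-\omega_K^2).
\end{equation}
The map $e^{\theta K}$ fixes $\omega_K$ and rotates the pair $(\omega_I,\omega_J)$, so $e^{\theta K}\in\Spin(7)$.

For $L=I,J,K$ define the moment map $m^L:\C^4\to\R^3$ by $m^L_j(z)=\omega_L(z,U_jz)$, and write $m=m^I$. These maps are $H$-equivariant, and \eqref{basis} gives
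\begin{equation}\label{m}
\begin{aligned}
m_3&=3|z_1|^2+|z_2|^2-|z_3|^2-3|z_4|^2,\\
m_2+im_1&=2(\sqrt3\bar z_1z_2+2\bar z_2z_3+\sqrt3\bar z_3z_4).
\end{aligned}
\end{equation}

The next lemma is the heart of the proof.

\begin{lem}\label{key}
For $z\in\Sph^7$ we have $\nu(z)=2|m^K(z)|^2-9$, and so
\[
\nu(qz)=2|m(z)|^2-9.
\]
\end{lem}

\begin{proof}
Since $\omega_L$ is $H$-invariant,
\[
2\omega_L(X_2,X_3)=-\omega_L(z,[U_2,U_3]z)=-2m_1^L,
\]
and cyclically. Therefore
\[
\tfrac12\omega_L^2(z,X_1,X_2,X_3)=\sum_{\rm cyclic}\omega_L(z,X_1)\,\omega_L(X_2,X_3)=-|m^L|^2,
\]
and \eqref{quat} gives $\nu=|m^K|^2-|m^I|^2-|m^J|^2$. The first formula is thus equivalent to
\begin{equation}\label{nine}
|m^I|^2+|m^J|^2+|m^K|^2=9|z|^4.
\end{equation}

To prove \eqref{nine}, consider the three functions
\[
|z|^4,\qquad |m^I|^2,\qquad |m^J|^2+|m^K|^2=\sum_j|\sigma(z,U_jz)|^2.
\]
Each is a real $H$-invariant polynomial of bidegree $(2,2)$ in $(z,\bar z)$. Such polynomials correspond to invariant Hermitian forms on $S^2\C^4\cong S^6\C^2\oplus S^2\C^2$, so by Schur's lemma they form a space of dimension 2. Using \eqref{m}, together with $\sigma(e_1,w)=w_4$ and $\sigma(e_2,w)=-w_3$, we find that the three functions take the values $1,9,0$ at $e_1$ and $1,1,8$ at $e_2$. The values of the first two show that an element of this 2-dimensional space is determined by its values at $e_1$ and $e_2$. Since \eqref{nine} holds at both points, it holds everywhere.

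Finally, $m^K_j(qz)=\langle qIz,qU_jz\rangle=m_j(z)$, which gives the second formula.
\end{proof}

\begin{lem}\label{moment}
The critical set of $|m|^2$ on $\Sph^7$ consists of $He_1$, $He_3$ and $Z=m^{-1}(0)\cap\Sph^7$, with critical values $9$, $1$ and $0$. The group generated by $H$ and the unit scalars is transitive on $Z$.
\end{lem}

\begin{proof}
We have $\nabla m_j=-2iU_jz$. So $z$ is critical exactly when it is an eigenvector of $\sum_jm_j(z)U_j$. This holds on $Z$, and by \eqref{m} it holds at $e_1$ and $e_3$.

Conversely, let $z$ be critical with $m(z)\ne0$. After acting by $H$ we may assume that $m_1=m_2=0$. Then $z$ is an eigenvector of $U_3$, so it lies on a coordinate axis $\C e_k$. The circle $e^{\theta U_3}$ is transitive on the unit vectors of each axis, and the substitution $(s,t)\mapsto(t,-s)$ exchanges $\C e_k$ with $\C e_{5-k}$. Hence $z$ lies in $He_1$ or $He_3$.

Now let $z\in Z$. Moving a root of the cubic to $[s:t]=[0:1]$, we may assume that $z_4=0$. Then \eqref{m} gives
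\[
3|z_1|^2+|z_2|^2=|z_3|^2,\qquad \sqrt3\bar z_1z_2=-2\bar z_2z_3.
\]
If $z_2\neq0$, the second equation gives $3|z_1|^2=4|z_3|^2$, which contradicts the first. So $z_2=0$, $|z_1|=\frac12$ and $|z_3|=\frac{\sqrt3}2$. The phases of $z_1$ and $z_3$ can be changed independently using $e^{\theta U_3}$ and the scalars.
\end{proof}

\begin{ex}\label{su2ex}
Let
\begin{align*}
A_2&=He_1=H\cdot(1,0,0,0),\\
A_2'&=qHe_1=H\cdot\tfrac1{\sqrt2}(i,0,0,1),\\
A_3&=qHe_3=H\cdot\tfrac1{\sqrt2}(0,1,i,0).
\end{align*}
The cubic $s^3$ has stabilizer $\Z_3$ in $\SU(2)$, and $st^2$ has trivial stabilizer. Hence $A_2\cong A_2'\cong\SU(2)/\Z_3$ and $A_3\cong\SU(2)$. Each orbit spans $\R^8$, because $H$ acts irreducibly over $\R$. The orbits $A_2$ and $A_3$ are those of the same names in \cite{Lotay}.
\end{ex}

\begin{prop}\label{su2prop}
The associative $H$-orbits are $A_2'$, $A_3$ and $e^{\theta K}A_2$ for $\theta\in\R$. On them $\nu$ equals $9$, $-7$ and $-9$ respectively.
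\end{prop}

\begin{proof}
By Lemmas \ref{key} and \ref{moment}, the critical set of $\nu|_{\Sph^7}$ consists of $A_2'$, $A_3$ and $qZ$, with the stated values. None of these values is zero, so by Proposition \ref{crit}(a) the associative orbits are exactly the orbits in this set. Now $qZ$ is the zero set of $m^K$ in $\Sph^7$, and it contains $e_1$ because $\sigma(e_1,U_je_1)=0$. As $qe^{\theta I}=e^{\theta K}q$, the last part of Lemma \ref{moment} shows that $qZ=\bigcup_\theta e^{\theta K}A_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Being connected, $A$ is an orbit of the identity component of the given group, and by hypothesis it spans $\R^8$. By Proposition \ref{groups}, an element of $\Spin(7)$ takes $A$ to an orbit of $T$ or $H$. By Propositions \ref{torusprop} and \ref{su2prop}, a further element of $\Spin(7)$ takes it to $A_1$, $A_2$, $A_2'$ or $A_3$. Finally, $A_2'=qA_2$ with $q\in\SO(8)$.
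\end{proof}

\subsection{Congruence under $\Spin(7)$}

\begin{proof}[Proof of Theorem \ref{refined}]
It only remains to show that the four examples are inequivalent. Their fundamental groups are $\Z^3$, $\Z_3$, $\Z_3$ and the trivial group, so we need only compare $A_2$ with $A_2'$.

The map $q:A_2\to A_2'$ commutes with $H$, so it preserves the frame $(X_1,X_2,X_3)$. On this frame $\varphi$ equals $-9$ along $A_2$ and $9$ along $A_2'$. Thus $q$ reverses the associative orientations, whereas elements of $\Spin(7)$ preserve them. If $gA_2=A_2'$ for some $g\in\Spin(7)$, then $g^{-1}q$ is an orientation-reversing diffeomorphism of the lens space $\SU(2)/\Z_3$.

It is classical that there is no such map. Indeed, let $\alpha$ generate the first cohomology with $\Z_3$ coefficients and let $\beta$ be the Bockstein. Then $\alpha\cup\beta\alpha$ generates the third cohomology \cite[\S3.E]{Hatcher}. A diffeomorphism sends $\alpha$ to $\pm\alpha$, so it fixes this class, and its degree cannot be $-1$.
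\end{proof}

\end{document}
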